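# Unitarity constraints on $a_0(980)$ and $f_0(980)$ production in $\phi\to\gamma K\bar K$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the $\phi\to\gamma K^+K^-$ spectrum of the $K^+K^-$ loop model through the $S$ matrix of the scalar channel and eliminate all resonance parameters. The result is an exact sum rule and best possible bounds connecting this spectrum with the $\gamma\pi\pi$, $\gamma\pi\eta$ and $\gamma K^0\bar K^0$ spectra. The interference with final state radiation is constructive wherever the inelasticity of $K^+K^-$ scattering exceeds 12%. No unitary scalar amplitude can lower $BR(\phi\to\gamma K^+K^-)$ by more than $6.1\cdot10^{-7}$, which excludes the published prediction of a deficit of order $10^{-5}$. We also obtain the best possible bound on the interference in the presence of arbitrary real direct couplings, and we include the Coulomb interaction to all orders in the nonrelativistic limit.

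## I. Introduction

The decays $\phi\to\gamma f_0\to\gamma\pi\pi$ and $\phi\to\gamma a_0\to\gamma\pi\eta$ proceed mainly through a loop of charged kaons [1,2]. Their most complete descriptions at present are dispersive [3,4]. The kaon final states are less well known. For the neutral one there is the KLOE limit $BR(\phi\to\gamma K^0\bar K^0)<1.9\cdot10^{-8}$ [5]. In the charged one the scalar signal lies under the final state radiation (FSR).

Achasov and Gubin [6] observed that the loop model fixes the relative sign of the scalar and FSR amplitudes, and that their interference is about ten times the pure signal. For two sets of resonance parameters they found changes of $-1.54\cdot10^{-5}$ and $-9.58\cdot10^{-6}$ in $BR(\phi\to\gamma K^+K^-)$. They regarded the sign as undetermined once $f_0$ and $\sigma$ mix. Leśniak et al. [7] generalized the loop amplitude to nonresonant and off-shell kaon interactions and evaluated it for particular scattering amplitudes. All these predictions require a model of the scalar channel.

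Here we find what holds for every unitary scattering amplitude, with any number of resonances and channels, any mixing and any isospin breaking. The $\gamma K^+K^-$ excess over FSR turns out to be bounded on both sides by the rate in the other channels at the same mass. We then go beyond the loop model to direct couplings and dispersive representations, and add the Coulomb interaction. To our knowledge these bounds are new.

Several ingredients are known. The imaginary part of the loop was calculated in Refs. [1,7,8]. Modifications of Watson's theorem for a timelike photon were discussed in Refs. [3,9]. Combining a tree and a rescattering diagram into an $S$-matrix element is the idea of Schmid's theorem [10]. Unitarity inequalities of the type (20) were used for the pion form factor by Łukaszuk [11]. Dipole integrals with outgoing Coulomb waves are familiar from bremsstrahlung in $\alpha$ decay [12].

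Section II contains the derivations, Sec. III the numerical consequences, and Sec. IV a summary. We note that the interference formulas of Ref. [6] have the wrong overall sign, although the amplitudes given there are correct. We check the sign in three ways below.

## II. Model

Let $s=m_\phi^2$, let $m>2m_K$ be the mass of the hadronic system, and put $m_K=m_{K^+}$ and $g_\phi=g_{\phi K^+K^-}$. We use

$$
\xi=\frac{4m_K^2}{s},\quad \beta=\sqrt{1-\xi},\quad \rho=\sqrt{1-\frac{4m_K^2}{m^2}},\quad x=1-\frac{m^2}{s}=\frac{\beta^2-\rho^2}{1-\rho^2},
$$

$$
\lambda(v)=\ln\frac{1+v}{1-v},\qquad F(v)=v-\frac{\xi}{2}\lambda(v),\qquad F'(v)=\frac{\beta^2-v^2}{1-v^2}. \tag{1}
$$

*The amplitude.* In the metric $(+---)$, with photon momentum $q$ and kaon momenta $k_\pm$, the FSR amplitude is

$$
M_{fin}=2eg_\phi\left[\frac{(\epsilon_\gamma k_-)(\epsilon_\phi k_+)}{qk_-}+\frac{(\epsilon_\gamma k_+)(\epsilon_\phi k_-)}{qk_+}+\epsilon_\gamma\epsilon_\phi\right]. \tag{2}
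$$

In the dikaon rest frame $qk_\pm=(s-m^2)(1\mp\rho z)/4$, where $z=\cos\theta_{K\gamma}$. For transverse $\epsilon_\gamma$ the average over the azimuth is

$$
\overline{M}_{fin}=-\frac{2eg_\phi}{x}\left[1-\frac{\xi}{1-\rho^2z^2}\right]\vec\epsilon_\phi\vec\epsilon_\gamma . \tag{3}
$$

The $S$-wave coefficient of $\vec\epsilon_\phi\vec\epsilon_\gamma$ is therefore

$$
B=-\frac{2eg_\phi F(\rho)}{x\rho}. \tag{4}
$$

Higher waves do not interfere with it after integration over the kaon angles.

The loop function of Ref. [1], which is Eq. (30) of Ref. [6], can be written as

$$
g=\frac{eg_\phi}{8\pi^2}\left\{1+\frac{h(\rho)-h(\beta)}{x}\right\},\qquad h(v)=v\,[\lambda(v)-i\pi]-\frac{\xi}{4}[\lambda(v)-i\pi]^2. \tag{5}
$$

The real part of $h$ is even in $v$, and ${\rm Im}\,h=-\pi F$. Hence

$$
g(\rho)-g(-\rho)=2i\,\frac{\rho}{16\pi}\,B. \tag{6}
$$

This is the discontinuity in $m^2$ required by unitarity. It is our first check of the relative sign of (4) and (5).

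Since ${\rm Re}\,h'=\lambda F'+2v/(1-v^2)$, we obtain $g=ieg_\phi\zeta/(8\pi x)$ with $\zeta=a+ic$. The functions $a$, $c$ and a third function $b$ are

$$
a=F(\beta)-F(\rho),\qquad b=2F(\rho),
$$

$$
c=\frac1\pi\int_\rho^\beta\frac{dv}{1-v^2}\left[\lambda(v)(\beta^2-v^2)+\frac{2v(v^2-\rho^2)}{1-\rho^2}\right]. \tag{7}
$$

All three are positive. As $m$ grows, $b$ increases while $a$ and $c$ decrease.

Label the open $0^{++}$ channels by $j$, with $j=1$ for $K^+K^-$ and $j=2$ for $K^0\bar K^0$. Let $\rho_j$ be their phase space factors. By the loop model we mean the amplitudes

$$
M_j=B\,\delta_{j1}+g\,T_{j1},\qquad S_{jk}=\delta_{jk}+\frac{i\sqrt{\rho_j\rho_k}}{8\pi}\,T_{jk}. \tag{8}
$$

We assume only that $S$ is unitary and symmetric. Put $M_j=-eg_\phi A_j/(x\sqrt{\rho\rho_j})$, and let $\mathbf e_1$ be the unit vector of channel 1. Then

$$
\mathbf A=b\,\mathbf e_1+\zeta\,(1-S)\,\mathbf e_1. \tag{9}
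$$

Three-body phase space gives $d\Gamma_j/dm=m(s-m^2)\rho_j|M_j|^2/(192\pi^3s^{3/2})$. With $\Gamma_0=\Gamma(\phi\to K^+K^-)=g_\phi^2\sqrt s\,\beta^3/48\pi$ this becomes

$$
\frac{d\Gamma_j}{dm}=\Gamma_0\,w\,|A_j|^2,\qquad w=\frac{\alpha m}{\pi s\beta^3x\rho}. \tag{10}
$$

For $e^+e^-$ annihilation one replaces $\Gamma_0$ by $\sigma(e^+e^-\to K^+K^-)$. Initial state radiation produces $C$-odd pairs and does not interfere under symmetric cuts.

In units of $\Gamma_0w$, the interference, the pure $K^+K^-$ signal and the total rate in the other channels are

$$
I=2b\,{\rm Re}X,\qquad P=|X|^2,\qquad N=\sum_{j\ne1}|A_j|^2,\qquad X=A_1-b. \tag{11}
$$

The excess over FSR is $E=I+P$.

*The sum rule.* In the loop model $X=\zeta(1-S_{11})$, and unitarity gives $N=|\zeta|^2(1-|S_{11}|^2)$. Therefore

$$
P+N=2|\zeta|^2(1-{\rm Re}S_{11})=2\,{\rm Re}(\zeta^*X)=2a\,{\rm Re}X+2c\,{\rm Im}X.
$$

Eliminating $X$, we find an exact relation between three spectra:

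$$
\boxed{\left(P+N-\frac ab\,I\right)^2=c^2\left(4P-\frac{I^2}{b^2}\right).} \tag{12}
$$

The ratio $c/a$ is of order $\beta$, so at leading order $I=(b/a)(P+N)$. This is an optical theorem: the interference equals the total scalar production times a positive kinematic factor. The factor is large over most of the mass range, which explains why the interference dominates the pure signal.

*The bounds.* We have $A_1=(b+\zeta)-\zeta S_{11}$ and $|\zeta S_{11}|^2=|\zeta|^2-N$. The triangle inequality gives $N\le|\zeta|^2$ and

$$
\boxed{\left(|b+\zeta|-\sqrt{|\zeta|^2-N}\right)^2\le b^2+E\le\left(|b+\zeta|+\sqrt{|\zeta|^2-N}\right)^2 .} \tag{13}
$$

At a given mass these bounds cannot be improved. Indeed, any $S_{11}$ in the unit disc occurs in a symmetric unitary matrix, for example the one with $S_{22}=-S_{11}^*$ and $S_{12}=\sqrt{1-|S_{11}|^2}$.

For binned data a linear form is more useful. Inserting $2\sqrt{|\zeta|^2-N}\le2|\zeta|-N/|\zeta|$ into the lower bound gives

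$$
E\ge\kappa N-\delta,\qquad \kappa=\frac{|b+\zeta|}{|\zeta|}-1,\qquad \delta=b^2-(|b+\zeta|-|\zeta|)^2. \tag{14}
$$

The coefficient $\kappa$ is positive and increases with $m$, because $(1+\kappa)^2=1+4F(\beta)F(\rho)/|\zeta|^2$. With $Q=a(a+b)+c^2$ we have $|b+\zeta|^2|\zeta|^2=Q^2+b^2c^2$, so

$$
\delta=2\left(\sqrt{Q^2+b^2c^2}-Q\right)\le\frac{b^2c^2}{a(a+b)}. \tag{15}
$$

Finally, $I=2b\,[a-{\rm Re}(\zeta S_{11})]\ge2b\,(a-|\zeta||S_{11}|)$. Hence

$$
I>0\quad\text{whenever}\quad 1-|S_{11}|^2>c^2/|\zeta|^2. \tag{16}
$$

A cut $|z|\le z_0$ is easily included. By (3), it replaces $b$ by $2F(z_0\rho)/z_0$ and multiplies $E$ by $z_0$. The dependence on $z_0$ separates $I$ from $P$, so (12) can be tested.

*Beyond the loop model.* Since $SS^*=1$ and $b+2a=2F(\beta)$, Eq. (9) implies

$$
\mathbf A-S\mathbf A^*=2F(\beta)\,(1-S)\,\mathbf e_1. \tag{17}
$$

Thus $\mathbf A-2F(\beta)\mathbf e_1$ obeys the multichannel Watson relation $\mathbf W=S\mathbf W^*$. Equation (17) survives the addition of any vector $\mathbf W$ obeying this relation. Examples are direct $\phi\gamma R$ vertices with real couplings, and real changes in the dispersive part of the loop. We now assume (17) in place of (9).

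To see how general this assumption is, take the Omnès representation used in Refs. [3,4]. Let $\Omega$ be the Omnès matrix, $t=m^2$, and $\mathbf n(t)=\Omega^{-1}T\mathbf e_1$. This vector is real, because ${\rm Im}\,\Omega^{-1}\mathbf e_1=-\rho\,\mathbf n/16\pi$. In the charge basis the representation is

$$
\mathbf M=B\mathbf e_1+(t-s)\,\Omega(t)\left[\mathbf C(t)+\int_{4m_K^2}^\infty\frac{dt'}{16\pi^2}\,\frac{\rho(t')B(t')\,\mathbf n(t')}{(t'-t)(t'-s)}\right],
$$

where $t$ and $s$ approach the real axis from above. We take for $\mathbf C$ any real function, representing subtractions and other left-hand cuts.

The integrand has a simple pole at $t'=t$ and a double pole at $t'=s$. With $\mathbf f=F(\rho)\,\mathbf n$, the imaginary part of the integral is

$$
\frac{eg_\phi s}{8\pi}\;\frac{\mathbf f(t)-\mathbf f(s)-(t-s)\mathbf f'(s)}{(t-s)^2}.
$$

Using $F'(\beta)=0$, we get

$$
\mathbf M=B\mathbf e_1+\frac{ieg_\phi}{8\pi x}\left[a\,T\mathbf e_1-F(\beta)\,\Omega\,\mathbf r\right]+\Omega\times(\text{real vector}), \tag{18}
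$$

where $\mathbf r=\mathbf n(t)-\mathbf n(s)-(t-s)\mathbf n'(s)$.

The term with $a$ reproduces ${\rm Im}\,g$, which is our second check of the sign. The last term obeys the Watson relation. So (17) holds up to $\mathbf r$, the second-order Taylor remainder of a smooth function over an interval shorter than $0.065$ GeV$^2$.

We now solve (17) for $|S_{11}|<1$. The map $J\mathbf Y=S\mathbf Y^*$ is an antiunitary involution that exchanges the independent vectors $\mathbf e_1$ and $S\mathbf e_1$. It therefore preserves their span and its orthogonal complement. Decomposing the $J$-invariant vector $\mathbf A-2F(\beta)\mathbf e_1$ accordingly, we obtain the general solution

$$
\mathbf A=[2F(\beta)-\tau^*]\,\mathbf e_1-\tau\,S\mathbf e_1+\mathbf Z,\qquad N=|\tau|^2(1-|S_{11}|^2)+\|\mathbf Z\|^2. \tag{19}
$$

Here $\tau$ is any complex number, and $\mathbf Z=J\mathbf Z$ is orthogonal to $\mathbf e_1$ and $S\mathbf e_1$. The loop model is the case $\tau=\zeta$, $\mathbf Z=0$.

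From (19), ${\rm Re}X=2a-{\rm Re}[\tau(1+S_{11})]$ and $|\tau|^2\le N/(1-|S_{11}|^2)$. Hence

$$
\boxed{|I-4ab|\le2b\,|1+S_{11}|\sqrt{\frac{N}{1-|S_{11}|^2}}\,.} \tag{20}
$$

Both ends are attained for every $S$, by taking $\mathbf Z=0$ and a suitable phase of $\tau$.

Equation (17) also says that $\mathbf Y=\mathbf A-b\mathbf e_1$ satisfies $\mathbf Y-S\mathbf Y^*=2a(1-S)\mathbf e_1$. Taking norms gives a lower bound on scalar production that no real direct coupling can remove:

$$
P+N\ge2a^2(1-{\rm Re}S_{11}). \tag{21}
$$

Some terms violate (17), namely $\mathbf r$ and the real intermediate state in $\phi\to\rho\pi\to\gamma\pi\pi$. If their total contribution to $\mathbf A$ has norm at most $\varepsilon$, the triangle inequality shows that (20) holds with $\sqrt N$ replaced by $\sqrt N+\varepsilon$ and with $2b\varepsilon$ added on the right.

*The Coulomb interaction.* The Coulomb parameter $\alpha/2\rho$ is not small at threshold. We include it exactly for nonrelativistic kaons with a zero-range strong interaction, in the dipole approximation. Put

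$$
k=m_K\rho,\quad p=m_K\beta,\quad k_B=\frac{\alpha m_K}{2},\quad \varphi_k(q)=\frac{k_B}{k}\ln\frac{q+k}{q-k}.
$$

Laplace's method applied to $\chi''+[k^2+2k_B/r-l(l+1)/r^2]\chi=0$ gives the outgoing $S$ wave of momentum $k$ and the outgoing $P$ wave of momentum $p$:

$$
\chi_0=-ir\int_k^\infty dq\,e^{iqr+i\varphi_k(q)},\qquad \chi_1=\frac{ir^2}{2}\int_p^\infty dq\,(q^2-p^2)\,e^{iqr+i\varphi_p(q)}. \tag{22}
$$

At the origin $\chi_0\to1$ and $\chi_1\to1/r$. The regular $S$ wave $\chi_{reg}\to r$ has the transform

$$
\int_0^\infty dr\,\chi_{reg}\,e^{iqr}=-\frac{e^{-i\varphi_k(q)}}{q^2-k^2}.
$$

These integrals are defined by continuation from imaginary momenta, where they converge.

The decaying $\phi$ produces the wave $\chi_1$. When channel $j$ is detected, the $K^+K^-$ component of the final state is

$$
\psi_j=C_k\chi_{reg}\,\delta_{j1}+\frac{(S_{j1}-\delta_{j1})\,\chi_0}{2ikC_k},\qquad C_k^2=\frac{2\pi k_B/k}{1-e^{-2\pi k_B/k}}.
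$$

Here $S$ is the Coulomb-modified strong $S$ matrix, again unitary and symmetric. The dipole amplitude is

$$
A_j=-\frac{2k(p^2-k^2)^2}{3m_K^3}\int_0^\infty dr\,r\,\psi_j\chi_1,
$$

with the kinematic factor fixed by matching to FSR without interaction. Integration over $r$ gives the form (9) again, with

$$
b_C=-\frac{C_k\,k(p^2-k^2)^2}{3m_K^3}\int_p^\infty dq\,(q^2-p^2)\,e^{i\varphi_p(q)}\frac{\partial^3}{\partial q^3}\frac{e^{-i\varphi_k(q)}}{q^2-k^2}, \tag{23}
$$

$$
\zeta_C=\frac{4(p^2-k^2)^2}{C_k\,m_K^3}\int_k^\infty dq\int_p^\infty dq'\,\frac{q'^2-p^2}{(q+q')^5}\,e^{i\varphi_k(q)+i\varphi_p(q')}. \tag{24}
$$

The physical width $\Gamma_0$ contains the $P$-wave factor $C_p^2(1+k_B^2/p^2)$, so $w$ must be divided by it.

For $k_B=0$ these integrals equal

$$
b_0=2\rho\left(\beta^2-\frac{\rho^2}{3}\right),\qquad a_0=\frac{(\beta-\rho)^2(2\beta+\rho)}{3}. \tag{25}
$$

They are the nonrelativistic limits of $b$ and $a$. This third check of the sign does not use the loop function at all.

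The proofs of (12)–(14) used only the form (9). These relations therefore hold to all orders in the Coulomb interaction, with $b=|b_C|$ and $\zeta=\zeta_Cb_C^*/|b_C|$.

Two further facts follow from (23) and (24). The weight in (24) is positive, so $|\zeta_C|\le a_0/C_k$. Complex conjugation of the integral in (23) is equivalent to $k_B\to-k_B$, so its modulus has no first-order correction. The $S$-wave FSR spectrum is thus multiplied by $C_k^2/C_p^2$, up to terms of second order in $k_B/p\simeq0.015$.

## III. Results

We take $m_\phi=1019.461$ MeV, $m_K=493.677$ MeV, $m_{K^0}=497.611$ MeV and $B_0=BR(\phi\to K^+K^-)=0.50$, so that $\beta^2=0.0620$. All numbers are direct evaluations of the formulas above. Unless stated otherwise they refer to the relativistic loop model (8), without Coulomb corrections.

Table I shows the kinematic functions. Its last column is the range (13) when half of the $S$-wave $K^+K^-$ flux is scattered into other channels, that is, when $N=|\zeta|^2/2$.

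**Table I.** The last three columns are values of $dBR/dm$ in units of $10^{-7}$ MeV$^{-1}$.

| $m$, MeV | $c/a$ | $\kappa$ | $S$-wave FSR | maximum in other channels | range of the excess |
|---|---|---|---|---|---|
| 990 | 0.18 | 1.43 | 13.4 | 6.4 | 5.8 to 50 |
| 995 | 0.22 | 4.11 | 24.6 | 1.44 | 3.4 to 24 |
| 1000 | 0.25 | 8.92 | 35.4 | 0.44 | 2.1 to 15 |
| 1010 | 0.29 | 52.5 | 76.0 | 0.028 | 0.73 to 4.9 |

At 1000 MeV, for example, each event in the other channels requires about nine additional $\gamma K^+K^-$ events, up to the small term $\delta$. The Coulomb factor raises the FSR entries by 11% at 990 MeV and by 2.6% at 1000 MeV, and an analysis should include it in the baseline.

To integrate the bounds, put $y=\rho/\beta$ and $c_0=\beta^4(1-y^2)^2/\pi$. In (1) and (7) we use $\xi\le1-v^2\le1$ and $2v\le\lambda(v)\le2v/\xi$, together with the growth of $1/(1-v^2)$. This gives

$$
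a_0\le a\le\frac{a_0}{\xi},\qquad c_0\le c\le\frac{c_0}{\xi^2},\qquad \frac ba\le\frac{b_0}{a_0}. \tag{26}
$$

The measure is

$$
w\,dm=\frac{\alpha}{\pi\beta^4}\,\frac{m^2}{s}\,\frac{dy}{1-y^2},\qquad \xi\le\frac{m^2}{s}\le1 .
$$

*The sign.* From (26), $c/a\le4\beta/(\pi\xi^2)<0.361$, so $c^2/|\zeta|^2<0.12$. By (16), the interference is constructive at every mass where $1-|S_{11}|^2\ge0.12$. Mixing of $f_0$ with $\sigma$ or $a_0$ cannot change this conclusion.

With real direct couplings, (20) shows that destructive interference requires

$$
N>\frac{4a^2(1-|S_{11}|^2)}{|1+S_{11}|^2}.
$$

For $|S_{11}|=1/2$ this is at least $16/9$ times the rate produced by the absorptive part of the loop.

*The integrated excess.* Equations (15) and (26) give

$$
\int w\,\delta\,dm\le\frac{\alpha\beta^4}{\pi^3\xi^4}\int_0^1dy\,\frac{4y^2(1-y^2)(3-y^2)^2}{4-y^2}\le\frac{36}{35}\,\frac{\alpha\beta^4}{\pi^3\xi^4},
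$$

where we used $(3-y^2)/(4-y^2)\le3/4$. Let $\Delta BR$ be the excess over FSR. Let $BR_N(m>m_1)$ be the branching ratio into a photon and the other scalar channels above a mass $m_1>2m_K$. Since $\kappa$ is increasing, (14) gives

$$
\boxed{\Delta BR(\phi\to\gamma K^+K^-)\ge\kappa(m_1)\,BR_N(m>m_1)-6.1\cdot10^{-7}.} \tag{27}
$$

The floor $-6.1\cdot10^{-7}$ holds in any mass interval. With an angular cut, $b$ grows by at most a factor $1/z_0$, and (15) then lowers the floor by at most the same factor. For the cut $z_0=0.955$ of Ref. [6] the floor is $-6.3\cdot10^{-7}$.

The two values of Ref. [6] exceed this limit in magnitude more than tenfold. The reason is seen by writing our interference term as

$$
\frac{d\Gamma_{int}}{dm}=-\frac{\alpha m g_\phi}{12\pi^2e\sqrt s}\,F(\rho)\,{\rm Re}\,[g\,T_{11}]. \tag{28}
$$

Equations (8) and (17) of Ref. [6] carry a plus sign. At full acceptance their Eq. (17) otherwise coincides with the $e^+e^-$ version of (28). If only this sign is corrected, their two predictions become $+2.0\cdot10^{-5}$ and $+1.1\cdot10^{-5}$. We have not repeated their numerical integrations.

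*The other channels.* Integrating $N\le|\zeta|^2$ with the help of (26), we find

$$
BR_N(m>2m_K)\le B_0\frac{\alpha\beta^2}{\pi}\left[\frac{8\ln2-68/15}{9\xi^2}+\frac{16\beta^2}{35\pi^2\xi^4}\right]<9.5\cdot10^{-6}. \tag{29}
$$

A larger $S$-wave yield of $\gamma\pi\pi$, $\gamma\pi\eta$ and $\gamma K^0\bar K^0$ above the $K^+K^-$ threshold would exclude the loop model for all resonance parameters.

For neutral kaons $A_2=-\zeta S_{21}$. Hence $BR(\phi\to\gamma K^0\bar K^0)=B_{max}\langle|S_{21}|^2\rangle$, where the average has weight $w|\zeta|^2$ and runs over $y>y_0=0.504$. By (26), $B_{max}$ lies between $\xi$ times and $\xi^{-4}$ times

$$
B_0\frac{\alpha\beta^2}{\pi}\int_{y_0}^1dy\,(1-y)^3\left[\frac{(2+y)^2}{9(1+y)}+\frac{\beta^2(1+y)^3}{\pi^2}\right].
$$

For the upper bound, $\xi^{-2}$ suffices in the first term. The bracket increases with $y$, and its values at the two ends give

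$$
4.9\cdot10^{-7}<B_{max}<7.0\cdot10^{-7}. \tag{30}
$$

The KLOE limit [5], taken as published, therefore implies $\langle|S_{21}|^2\rangle<0.04$. This bounds the probability of $K^+K^-\to K^0\bar K^0$ charge exchange near threshold without any assumption about the $a_0$ and $f_0$ line shapes.

## IV. Conclusion

In the $K^+K^-$ loop model the $\gamma K^+K^-$ spectrum and the other radiative spectra are tied together by the sum rule (12) and the bounds (13), whatever the structure of the scalar mesons. Once kaon scattering is appreciably inelastic, the $a_0(980)$ and $f_0(980)$ must appear as an excess over final state radiation. A substantial deficit would point to a production mechanism outside the loop model, and (20) gives the exact limit on what real direct couplings can do.

These results are bounds, and a central value for the branching ratio still requires $S_{11}$. We have not calculated the remainder $\varepsilon$, or terms that are simultaneously relativistic and Coulombic. Both (12) and (27) involve only measurable spectra and can be tested with $e^+e^-$ data at the $\phi$ peak.
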